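\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lb}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\title[Limit of solutions without monotonicity]{Limit of solutions for degenerate viscous Hamilton--Jacobi equations without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the limit $\lb\to0_+$ for
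\[
H(x,Du,\lb u)+\lb V(x)=\tr\big(A(x)D^2u\big)+c,\qquad x\in\T^n,
\]
and for its fully nonlinear Bellman version. The matrix $A$ may degenerate and $H$ need not be monotone in $u$. Suppose that $\partial_uH$ has positive mean for at least one stochastic Mather measure. We define a number $\Theta$ from the Mather measures. If $\Theta<0$, the largest solutions in a natural range converge, and we identify the limit. If $\Theta>0$, no family of solutions stays bounded. For $\Theta=0$ we give two convergence criteria and show that convergence can fail. We also show that it can fail for a smooth convex Hamiltonian with $\partial_uH\geq1$, when the convexity is not strict.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T^n:=\R^n/2\pi\Z^n$ and let $B$ be a compact metric space. We are given continuous maps $H:\T^n\times\R^n\times\R\times B\to\R$, $\sigma:\T^n\times B\to\R^{n\times k}$ and $V:\T^n\to\R$, and we put $A:=\sigma\sigma^{\mathsf T}$. Our assumptions are the following.
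\begin{itemize}
\item[(H1)] $H(x,p,u,\beta)$ is convex in $p$, and $H(x,p,0,\beta)/|p|\to+\infty$ uniformly as $|p|\to\infty$.
\item[(H2)] For $|u|\le1$, the derivative $\partial_uH$ exists, is continuous, and satisfies $|\partial_uH|\le\rho$ for some $\rho\ge1$.
\item[(H3)] $\partial_uH(x,\cdot,0,\beta)$ is constant on every segment on which $H(x,\cdot,0,\beta)$ is affine.
\item[(H4)] Either $\sigma\equiv0$, or $V$ is Lipschitz, $\sigma$ is Lipschitz in $x$ uniformly in $\beta$, and for some $K>0$ and all $|u|\le1$,
\[
|H(x,p,u,\beta)-H(y,p,u,\beta)|\le K\big(1+|H(x,p,0,\beta)|\big)|x-y|.
\]
\end{itemize}
Condition (H3) holds when $H$ is strictly convex in $p$, and also when $H=H_0(x,p,\beta)+f(x,u,\beta)$. No sign is imposed on $\partial_uH$. Set
\[
F(x,p,X,u):=\max_{\beta\in B}\big\{H(x,p,u,\beta)-\tr(A(x,\beta)X)\big\}.
\]
We study the limit as $\lb\to0_+$ of the viscosity solutions of
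\begin{equation}\label{HJ}\tag{HJ$_\lb$}
F(x,Du,D^2u,\lb u)+\lb V(x)=c,\qquad x\in\T^n,
\end{equation}
where $c$ is the unique constant for which the critical equation
\begin{equation}\label{HJ0}\tag{HJ$_0$}
F(x,Du,D^2u,0)=c,\qquad x\in\T^n,
\end{equation}
has a solution. We normalize $c=0$. Solutions, subsolutions and supersolutions are continuous unless stated otherwise. When $B$ is a point, \eqref{HJ} is the semilinear equation of the abstract.

For $z=(x,v,\beta)\in Z:=\T^n\times\R^n\times B$ and $|u|\le1$, define
\[
L(z,u):=\max_{p\in\R^n}\{v\cdot p-H(x,p,u,\beta)\},\qquad a(z):=-\partial_uL(z,0).
\]
We shall see that $a$ exists and is continuous. Let $\cM$ be the set of all stochastic Mather measures (Definition \ref{def:M}), and let $\cS$ be the set of Lipschitz subsolutions of \eqref{HJ0}. Put
\[
\cK:=\Big\{w\in\cS:\int(aw+V)\,d\mu\le0\ \ \forall\mu\in\cM\Big\},\qquad
\Theta:=\inf_{w\in\cS}\max_{\mu\in\cM}\int(aw+V)\,d\mu .
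\]
Our only standing sign condition is
\begin{equation}\label{P}\tag{P}
\int a\,d\mu>0\quad\text{for at least one }\mu\in\cM.
\end{equation}
If \eqref{P} fails, then $\cK$ is stable under addition of positive constants, so it has no largest element.

\begin{thm}\label{thm:1}
Assume {\rm(H1)--(H4)} and \eqref{P}. There is $\delta>0$ for which the following holds, a function $u$ being called \emph{admissible} if $\lb\|u\|_\infty\le\delta$.
\begin{enumerate}
\item If $\Theta<0$, then \eqref{HJ} has a largest admissible solution $u_\lb$ for all small $\lb>0$. As $\lb\to0_+$, it converges uniformly to
\[
u_0(x)=\sup_{w\in\cK}w(x),
\]
which belongs to $\cK$ and solves \eqref{HJ0}. If $H$ is nondecreasing in $u$, or convex in $(p,u)$, then $u_\lb$ is the largest of all solutions.
\item If $\int a\,d\mu>0$ for every $\mu\in\cM$, then $\Theta=-\infty$, and $u_\lb$ is the only admissible solution for small $\lb$. If moreover $H$ is nondecreasing in $u$, it is the only solution.
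\item If $\Theta<0$ and $\int a\,d\mu<0$ for some $\mu\in\cM$, then for small $\lb$ there are uniformly bounded solutions $\tilde u_\lb$ with $\liminf_{\lb\to0_+}\|\tilde u_\lb-u_0\|_\infty>0$.
\item If $\Theta>0$, no sequence of subsolutions of \eqref{HJ} with $\lb\to0_+$ is uniformly bounded.
\end{enumerate}
\end{thm}

Adding a constant $t$ to $V$ adds $t$ to $\Theta$. So Theorem \ref{thm:1} covers every value of $t$, with at most one exception. The next result applies to the exceptional case $\Theta=0$.

\begin{thm}\label{thm:2}
Assume {\rm(H1)--(H4)} and \eqref{P}, and suppose that \eqref{HJ} has subsolutions for all small $\lb$, bounded uniformly in $\lb$. Then the largest admissible solutions $u_\lb$ exist for small $\lb$ and are uniformly bounded. They converge uniformly in each of the following cases.
\begin{itemize}
\item[(a)] $H$ is nondecreasing in $u$ and convex in $(p,u)$.
\item[(b)] No extreme point $\mu$ of $\cM$ has $\int a\,d\mu=0$, and for all $w_1,w_2\in\cS$ the set
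\[
\Big\{\int(w_1-w_2)\,d\mu:\ \mu\text{ is extreme in }\cM,\ \int a\,d\mu<0\Big\}
\]
contains no open interval. In this case the limit is $\sup_{w\in\cK}w$.
\end{itemize}
\end{thm}

Finally, (H3) cannot be removed from Theorem \ref{thm:1}, the condition $\Theta<0$ cannot be relaxed to $\Theta\le0$, and neither condition in (b) can be omitted.

\begin{thm}\label{thm:3}
Let $B$ be a point and $\sigma\equiv0$. There are $C^\infty$ data of each of the following kinds for which $u_\lb$ exists for all small $\lb$, is uniformly bounded, and does not converge.
\begin{enumerate}
\item $n=2$, $V=0$, $H$ is convex with quadratic growth in $p$, and $1\le\partial_uH\le17$. Here $u_\lb$ is the unique solution.
\item $n=2$, $V=0$, $H=H_0(x,p)+a(x)u$ with $H_0$ uniformly convex, \eqref{P} holds, and $\cM$ has exactly two extreme points. Here $u_\lb$ is the largest solution.
\item $n=1$, {\rm(H1)--(H4)} and \eqref{P} hold, and $\int a\,d\mu\neq0$ for every extreme point $\mu$ of $\cM$. Here $u_\lb$ is the largest admissible solution.
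\end{enumerate}
\end{thm}

\subsection{Background and strategy}

The discounted approximation goes back to Lions, Papanicolaou and Varadhan \cite{LPV}. Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} proved its convergence for convex first order equations, and Ziliotto \cite{Zi} showed that convergence can fail without convexity. Mitake and Tran \cite{MT} treated degenerate scalar diffusions. Ishii, Mitake and Tran \cite{IMT} treated fully nonlinear equations with the discount term $\lb u$.

For Hamiltonians nonlinear in $u$, first order results include \cite{WYZ,C}. The starting point of this paper is the second order theorem of Zhang \cite{Zh}. There $B$ is a point, $V=0$, $A=\alpha(x)I$, and $H$ is $C^2$ and strictly convex, with $0<\rho_*\le\partial_uH\le\rho^*$ and further growth conditions. The limit is described through the Mather measures produced by the adjoint method; a formula with all of $\cM$ is stated under an extra hypothesis. Chen and Zhu \cite{CZ} recently allowed a general matrix $A\in C^2$ and a potential $\lb V$, for $H=H_0(x,p)+f(x,u)$ with $\partial_uf>0$. Since a nonnegative $C^2$ matrix has a Lipschitz square root \cite[Theorem 5.2.3]{SV}, both settings fall under Theorem \ref{thm:1}(1)--(2).

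To our knowledge, convergence without strict monotonicity has so far been proved only for first order equations, where it is known on closed manifolds. Zavidovique \cite{Za} allowed the discount coefficient to vanish off the Aubry set. Chen, Fathi, Zavidovique and Zhang \cite{CFZZ} introduced the condition $\int a\,d\mu>0$ for \emph{all} $\mu\in\cM$, for nondecreasing $H$. Under that condition, Davini, Ni, Yan and Zavidovique \cite{DNYZ} proved convergence of bounded families without monotonicity. Theorem \ref{thm:1}(1)--(2) extends this convergence to second order equations on the torus, and gives existence and uniqueness as well. The condition of \cite{CFZZ,DNYZ} involves $\partial_uL$. Theorem \ref{thm:3}(1) shows that the existence of this derivative is a real hypothesis, which smoothness of a convex $H$ cannot replace.

Ni, Yan and Zavidovique \cite{NYZ} allowed $\int a\,d\mu$ to take both signs, for $\lb a(x)u+H_0(x,Du)=c$ and its shifts by constant multiples of $\lb$. They assume that strict subsolutions exist and are uniformly bounded below. They also assume that $a>0$ on an isolated part of the Aubry set, that $\int a\,d\mu<0$ for Mather measures carried by the rest, and that the Mather quotient has zero one-dimensional Hausdorff measure. Ni and Zavidovique \cite{NZ} treat monotone discounts of other leading orders, which we do not consider, and note that their method does not remove the hypothesis on the quotient. Theorem \ref{thm:1}(1) removes it when $\Theta<0$, and replaces the sign conditions by \eqref{P}. This is new already for first order equations. The case $\Theta=0$ is discussed in Remark \ref{rmk:main}.

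Our proof uses neither adjoint equations nor calibrated curves. Suppose that $w\in\cS$ satisfies the inequalities defining $\cK$ strictly. The Hahn--Banach theorem then gives a number $N$ and a $C^2$ function $\phi$, both independent of $\lb$, such that
\[
(1-N\lb)w+\lb\phi
\]
is a strict subsolution of \eqref{HJ} for \emph{every} small $\lb$. The largest solution lies above it, so $\liminf u_\lb\ge w$. The sign of $\partial_uH$ plays no role in this step. The opposite bound comes from integrating the equation against Mather measures, as in \cite{DFIZ}. The use of convex duality for Mather measures follows \cite{G,IMT}.

\subsection{Organization of the article}

Section \ref{s2} introduces the Mather measures and proves the duality statement. Section \ref{s3} contains the upper and lower estimates and the proofs of Theorems \ref{thm:1} and \ref{thm:2}. Section \ref{s4} proves Theorem \ref{thm:3}. Two technical results are proved in Appendix \ref{app}.

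\section{Stochastic Mather measures of \eqref{HJ0}}\label{s2}

In Sections \ref{s2} and \ref{s3} we assume (H1)--(H4). For a continuous function $r$ on $\T^n$ we write $F[w,r]$ for $F(x,Dw,D^2w,r(x))$. Inequalities for $F[w,r]$ are meant in the viscosity sense. A subsolution or supersolution is \emph{strict} if its inequality holds with a constant positive margin. The next two statements are proved in Appendix \ref{app}.

\begin{prop}\label{prop:lip}
Let $r\in C(\T^n,[-1,1])$ and $f\in C(\T^n)$, and consider
\begin{equation}\label{aux}
\kappa u+F[u,r]=f.
\end{equation}
\begin{itemize}
\item[(i)] If $\kappa>0$, the comparison principle holds and \eqref{aux} has a unique solution.
\item[(ii)] For every $C_0$ there is $\Lambda_0$ with the following property. Let $\kappa\ge0$ and $\Lambda\ge\Lambda_0$, and let $u$ solve \eqref{aux} with $|f-\kappa u|\le C_0$. If $\sigma\not\equiv0$, assume also $\Lip f+\rho\Lip r\le C_0\Lambda$. Then $\Lip u\le\Lambda$.
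\end{itemize}
\end{prop}

\begin{lem}\label{lem:smooth}
Let $r,f\in C(\T^n)$ and let $w$ be Lipschitz with $F[w,r]\le f$. There are $w_j\in C^\infty(\T^n)$ such that $\Lip w_j\le\Lip w$, $w_j\to w$ uniformly, and $F[w_j,r]\le f+o(1)$ uniformly.
\end{lem}

\begin{lem}\label{lem:touch}
Let $w$ be Lipschitz with $F[w,r]\le f$, and let $u,r',f'$ be continuous.
\begin{itemize}
\item[(i)] If $F[u,r']\ge f'$, then for some minimum point $x$ of $u-w$ and some $p,\beta$,
\[
f'(x)-f(x)\le H(x,p,r'(x),\beta)-H(x,p,r(x),\beta).
\]
\item[(ii)] Suppose that $F[u,r']\le f'$, and that either $r'=r$ or $H$ is convex in $(p,u)$. Then for $t\in[0,1]$,
\[
F[(1-t)w+tu,(1-t)r+tr']\le(1-t)f+tf'.
\]
\end{itemize}
\end{lem}

\begin{proof}
Take $w_j$ from Lemma \ref{lem:smooth}. For (i), test $u$ with $w_j$ at a minimum point $x_j$ of $u-w_j$, and choose $\beta_j$ realizing the maximum in $F$. Subtracting the inequality for $w_j$ at $(x_j,\beta_j)$ cancels the second order terms. Then pass to the limit along a subsequence of $(x_j,Dw_j(x_j),\beta_j)$. For (ii), convexity gives the inequality, up to $o(1)$, with the smooth function $w_j$ in place of $w$. We conclude by stability.
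\end{proof}

By (i), a Lipschitz subsolution of \eqref{HJ} cannot touch a supersolution from below if one of the two is strict. By (ii), $\cS$ is convex.

Take $f=0$ and $r\in[-1,1]$ constant in \eqref{aux}. Comparison with constants bounds $\kappa u$, so the solutions are equi-Lipschitz. Subtracting $\min u$ and letting $\kappa\to0$ along a subsequence gives a constant $c_r$ and a Lipschitz solution of $F[w,r]=c_r$. The constant is unique by Lemma \ref{lem:touch}(i), and $c=c_0$.

We now fix some constants. Let
\[
C_1:=1+\|V\|_\infty+\max\{|H(x,0,u,\beta)|:x\in\T^n,\ |u|\le1,\ \beta\in B\}.
\]
Let $C_0:=(2\rho+2)C_1$, increased by $\Lip V$ if $\sigma\not\equiv0$, and let $\Lambda:=\max\{1,\Lambda_0\}$. The solutions of $F[w,r]=c_r$ are then $\Lambda$-Lipschitz.

The function $L$ is continuous, $\rho$-Lipschitz in $u$, and uniformly superlinear in $v$. For $\ell\ge\Lambda$ choose $R=R(\ell)$, nondecreasing in $\ell$, such that
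\begin{equation}\label{R}
L(z,u)+H(x,p,u,\beta)-v\cdot p\ge1\quad\text{if }|v|>R,\ |p|\le\ell+1,\ |u|\le1 .
\end{equation}
For these $p$ and $u$ we have $H=\max_{|v|\le R}\{v\cdot p-L\}$. Put $Z_R:=\{z\in Z:|v|\le R\}$.

\begin{lem}\label{lem:exp}
The function $a$ exists and is continuous. For every $R$ there is a nondecreasing function $\om_R$, with $\om_R(0_+)=0$, such that
\begin{equation}\label{exp}
|L(z,r)-L(z,r')+a(z)(r-r')|\le\om_R(\tau)|r-r'|
\end{equation}
whenever $z\in Z_R$ and $|r|,|r'|\le\tau\le1$.
\end{lem}

\begin{proof}
The maximizers in the definition of $L(z,0)$ form a convex set on which $H(x,\cdot,0,\beta)$ is affine. By (H3), $\partial_uH(x,\cdot,0,\beta)$ takes a single value on this set; call it $a(z)$. Maximizers for $L(z,r)$ are bounded for $z\in Z_R$ and $|r|\le1$, and limits of maximizers are maximizers. Hence $a$ is continuous. For the same reason, the supremum $\om_R(\tau)$ of $|\partial_uH(x,p,r'',\beta)-a(z)|$, over $z\in Z_R$, $|r|,|r''|\le\tau$ and maximizers $p$ for $L(z,r)$, tends to $0$ with $\tau$. For such $p$,
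\[
L(z,r)-L(z,r')\le H(x,p,r',\beta)-H(x,p,r,\beta)\le-a(z)(r-r')+\om_R(\tau)|r-r'|.
\]
Exchanging $r$ and $r'$ gives \eqref{exp}, and \eqref{exp} gives $a=-\partial_uL(\cdot,0)$.
\end{proof}

We write $\om:=\om_{R(\Lambda)}$ and $\cL\phi(z):=v\cdot D\phi(x)-\tr(A(x,\beta)D^2\phi(x))$.

\begin{defn}[Mather measure]\label{def:M}
A probability measure $\mu$ on $Z$ is \emph{holonomic} if $\int|v|\,d\mu<\infty$ and $\int\cL\phi\,d\mu=0$ for all $\phi\in C^2(\T^n)$. It is a \emph{stochastic Mather measure} if in addition $\int L(z,0)\,d\mu=0$.
\end{defn}

Let $w$ be Lipschitz with $F[w,r]\le f$ and $|r|\le1$. Its approximations satisfy $\cL w_j-L(z,r)\le f+o(1)$. Therefore
\begin{equation}\label{int}
\int\big(L(z,r(x))+f(x)\big)\,d\mu\ge0\quad\text{for every holonomic }\mu.
\end{equation}
In particular $\int L(z,0)\,d\mu\ge0$. If $w$ solves \eqref{HJ0} and $\mu\in\cM$, then
\[
\int\big(L(z,0)+H(x,Dw_j,0,\beta)-v\cdot Dw_j\big)\,d\mu\le\int F[w_j,0]\,d\mu\le o(1).
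\]
The integrand on the left is nonnegative, so \eqref{R} shows that $\mu$ is supported in $Z_{R(\Lambda)}$. Thus $\cM$ is convex and weakly compact.

The next lemma is needed only for Theorem \ref{thm:2}(b); compare the result on extremal measures in \cite{NYZ}.

\begin{lem}\label{lem:ext}
If $\mu$ is an extreme point of $\cM$ and $w_1,w_2\in\cS$, then $w_1-w_2$ is constant $\mu$-almost everywhere.
\end{lem}

\begin{proof}
Let $w_{i,j}$ be the approximations of $w_i$, and put $\xi=w_1-w_2$ and $\xi_j=w_{1,j}-w_{2,j}$. The function $L(z,0)-\cL w_{i,j}$ is at least $-o(1)$ and has integral $0$, so it tends to $0$ in $L^1(\mu)$. Hence $\cL\xi_j\to0$ in $L^1(\mu)$. Integrating $\cL(\xi_j^2)=2\xi_j\cL\xi_j-2|\sigma^{\mathsf T}D\xi_j|^2$ gives $\sigma^{\mathsf T}D\xi_j\to0$ in $L^2(\mu)$.

Let $\theta:\R\to(0,1)$ be smooth and strictly increasing. Expanding $\int\cL(\theta(\xi_j)\phi)\,d\mu=0$ and letting $j\to\infty$ gives $\int\theta(\xi)\cL\phi\,d\mu=0$ for all $\phi\in C^2(\T^n)$. So $\theta(\xi)\mu$ and $(1-\theta(\xi))\mu$ are multiples of holonomic measures. Their integrals of $L(\cdot,0)$ are nonnegative with sum $0$, so both are multiples of Mather measures. By extremality, $\theta(\xi)$ is constant almost everywhere.
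\end{proof}

\subsection{Duality and strict subsolutions}

We say that $\mu$ \emph{lies over} $E\subset\T^n$ if $x\in E$ for $\mu$-almost every $z$.

\begin{prop}\label{prop:dual}
Let $w\in\cS$, $R=R(\max\{\Lambda,\Lip w\})$ and $g\in C(Z)$, and let $E\subset\T^n$ be compact and nonempty. Suppose that $\int g\,d\mu<0$ for every $\mu\in\cM$ lying over $E$. Then there are $\gamma>0$, $N\ge0$, $\phi\in C^2(\T^n)$ and an open set $O\supset E$ with the following property. If $\tau>0$, $N\tau<1$ and $\tau\|D\phi\|_\infty\le1$, then $w^\tau:=(1-N\tau)w+\tau\phi$ satisfies
\begin{equation}\label{key}
F[w^\tau,r]\le-\gamma\tau+\max_{|v|\le R,\ \beta\in B}\{a(z)r-\tau g(z)\}+\om_R(|r|)|r|\quad\text{in }O
\end{equation}
for every $r\in C(\T^n,[-1,1])$.
\end{prop}

\begin{proof}
On the compact set $Z':=\{z\in Z_R:x\in E\}$ consider the convex family of functions
\[
\cL\phi-NL(\cdot,0)+g,\qquad\phi\in C^2(\T^n),\ N\ge0 .
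\]
Suppose that none of them is negative everywhere. Separating the family from the open cone of negative functions in $C(Z')$, we obtain a probability measure $\mu$ on $Z'$ against which every member has nonnegative integral. Varying $\phi$ shows that $\mu$ is holonomic. Letting $N\to\infty$ gives $\int L(z,0)\,d\mu\le0$, so $\mu\in\cM$. Taking $\phi=0$ and $N=0$ gives $\int g\,d\mu\ge0$, contrary to the hypothesis. By compactness there are thus $\phi,N,\gamma,O$ with
\[
\cL\phi-NL(\cdot,0)\le-g-\gamma\quad\text{on }\{z\in Z_R:x\in O\}.
\]

Let $(p,X)$ be in the second order superjet of $w^\tau$ at $x\in O$. Then $(p,X)=(1-N\tau)(p',X')+\tau(D\phi,D^2\phi)(x)$ with $(p',X')$ in the superjet of $w$. For $|v|\le R$ and $\beta\in B$,
\begin{align*}
v\cdot p-\tr(AX)-L(z,0)&=(1-N\tau)\big(v\cdot p'-\tr(AX')-L(z,0)\big)\\
&\quad+\tau\big(\cL\phi-NL(z,0)\big)\ \le\ -\tau(g(z)+\gamma).
\end{align*}
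Since $|p|\le\Lip w+1$, only $|v|\le R$ is needed to compute $H(x,p,r,\beta)$. Now \eqref{key} follows from \eqref{exp}.
\end{proof}

In particular $\cM\ne\emptyset$. Otherwise the choice $E=\T^n$, $g=0$, $r=0$ would give a strict subsolution of \eqref{HJ0}, contradicting Lemma \ref{lem:touch}(i).

\section{Qualitative study of the solutions of \eqref{HJ}}\label{s3}

Assume \eqref{P}. Fix $\mu_+\in\cM$ with $\int a\,d\mu_+>0$ and, if there is one, $\mu_-\in\cM$ with $\int a\,d\mu_-<0$. Choose $\delta\in(0,1/4]$ so that
\begin{equation}\label{delta}
\om(3\delta)\le\tfrac12\Big|\int a\,d\mu_\pm\Big|.
\end{equation}
In case (2) of Theorem \ref{thm:1} we shall decrease $\delta$ once more, independently of $\lb$. Let $\Pi$ be the projection of $\R$ onto $[-\delta,\delta]$. For $\lb\in(0,1]$ consider
\begin{equation}\label{trunc}
F[u,\Pi(\lb u)]+\lb u-\Pi(\lb u)+\lb V=0.
\end{equation}
For admissible functions this is the same equation as \eqref{HJ}. Given $w\in C(\T^n)$, let $Tw$ be the solution $u$ of
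\[
\rho\lb u+F[u,\Pi(\lb w)]=\rho\lb w-\lb w+\Pi(\lb w)-\lb V.
\]
The fixed points of $T$ are the solutions of \eqref{trunc}. Put
\[
\cX:=\{w\in C(\T^n):\Lip w\le\Lambda,\ \lb\|w\|_\infty\le C_1\}.
\]
This set is compact and convex.

\begin{lem}\label{lem:T}
The map $T$ is continuous and order preserving, and $T\cX\subset\cX$. Subsolutions of \eqref{trunc} satisfy $w\le Tw$, and supersolutions satisfy $w\ge Tw$. Equation \eqref{trunc} has a solution $u_\lb\in\cX$ which lies above every admissible subsolution of \eqref{HJ}.
\end{lem}

\begin{proof}
The function $t\mapsto H(x,p,\Pi(t),\beta)+t-\Pi(t)-\rho t$ is nonincreasing and $2\rho$-Lipschitz. By comparison, $T$ is order preserving and $2$-Lipschitz, and the claims on subsolutions and supersolutions hold. The constants $-C_1/\lb$ and $C_1/\lb$ are a subsolution and a supersolution of \eqref{trunc}. Hence $\lb|Tw|\le C_1$ for $w\in\cX$. Proposition \ref{prop:lip}(ii), with our choice of $C_0$, then gives $\Lip Tw\le\Lambda$.

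The iterates $T^j(C_1/\lb)$ decrease and converge uniformly to a fixed point $u_\lb\in\cX$. An admissible subsolution $w$ satisfies $w\le T^jw\le T^j(C_1/\lb)$ for all $j$, so $w\le u_\lb$.
\end{proof}

From now on $u_\lb$ denotes this function. Whenever it is admissible, it is the largest admissible solution of \eqref{HJ}.

\begin{lem}[upper estimate]\label{lem:up}
There is $C_2$, independent of $\lb$, such that every solution $u\in\cX$ of \eqref{trunc} satisfies $u\le C_2$. If $\mu_-$ exists and $\lb\max u\ge-\delta$, then also $u\ge-C_2$. Every uniform limit of solutions in $\cX$, along a sequence $\lb\to0_+$, solves \eqref{HJ0} and belongs to $\cK$.
\end{lem}

\begin{proof}
Put $G(z,t):=L(z,0)-L(z,\Pi(t))+t-\Pi(t)$. By \eqref{int},
\begin{equation}\label{up}
\int\big(G(z,\lb u)+\lb V\big)\,d\mu\le0\qquad\forall\mu\in\cM.
\end{equation}
Let $m=\max u$. Since $G$ is $\rho$-Lipschitz in $t$ and $\Lip u\le\Lambda$, we get $\int G(z,\lb m)\,d\mu\le C\lb$. If $m\ge0$, then \eqref{exp} and \eqref{delta} give
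\[
\int G(z,\lb m)\,d\mu_+\ge\min\Big\{1,\tfrac12\int a\,d\mu_+\Big\}\lb m .
\]
If $-\delta\le\lb m\le0$, they give $\int G(z,\lb m)\,d\mu_-\ge\frac12|\int a\,d\mu_-|\,\lb|m|$. This proves both bounds. For the last claim, use stability, divide \eqref{up} by $\lb$, and pass to the limit with \eqref{exp}.
\end{proof}

\begin{lem}[lower estimate]\label{lem:low}
Let $w\in\cS$.
\begin{itemize}
\item[(i)] If $\int(aw+V)\,d\mu<0$ for all $\mu\in\cM$, then for small $\lb$ there are Lipschitz strict subsolutions $\psi_\lb$ of \eqref{HJ} with $\|\psi_\lb-w\|_\infty=O(\lb)$. In particular $u_\lb\ge w-O(\lb)$.
\item[(ii)] Suppose that $u_{\lb_j}\to u_*$ uniformly, with $\lb_j\to0_+$. If $\int(aw+V)\,d\mu<0$ for all $\mu\in\cM$ lying over $\{w\ge u_*\}$, then $w\le u_*$.
\end{itemize}
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:dual} with $g=aw+V$ and $\tau=\lb$. Take $E=\T^n$ in (i), and $E=\{w\ge u_*\}$, which we may assume nonempty, in (ii). Let $\psi_\lb:=w^\lb$ and $r:=\lb\psi_\lb=\lb w+O(\lb^2)$. Then $ar-\lb g=-\lb V+O(\lb^2)$, so \eqref{key} gives
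\[
F[\psi_\lb,\lb\psi_\lb]+\lb V\le-\gamma\lb+o(\lb)\quad\text{in }O.
\]
This proves (i). In (ii), for large $j$ we have $\psi_{\lb_j}<u_{\lb_j}$ on the compact set $\T^n\setminus O$. Hence $\max\{\psi_{\lb_j},u_{\lb_j}\}$ is an admissible subsolution on all of $\T^n$. So $\psi_{\lb_j}\le u_{\lb_j}$, and we let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
(1) Choose $w_*\in\cS$ with $\max_{\mu\in\cM}\int(aw_*+V)\,d\mu<0$. By Lemmas \ref{lem:up} and \ref{lem:low}(i), the functions $u_\lb$ are uniformly bounded, hence admissible, for small $\lb$. They are equi-Lipschitz. Let $u_*$ be any cluster point as $\lb\to0_+$. It solves \eqref{HJ0} and belongs to $\cK$. If $w\in\cK$ and $t\in(0,1)$, then Lemma \ref{lem:low}(i) applies to $(1-t)w+tw_*$, so $u_*\ge(1-t)w+tw_*$. Letting $t\to0$ gives $u_*\ge w$. Thus $u_*$ is the largest element of $\cK$, and the whole family converges.

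Now let $u$ be any subsolution, and let $\lb$ be so small that $\lb\|u_\lb\|_\infty<\delta$. If $H$ is nondecreasing in $u$, put $m=\max\{0,\max u-\delta/\lb\}$. Then $\max\{u-m,u_\lb\}$ is an admissible subsolution, so $u-m\le u_\lb<\delta/\lb$. This forces $m=0$. If $H$ is convex in $(p,u)$, then $(1-t)u_\lb+tu$ is an admissible subsolution for small $t>0$, by Lemma \ref{lem:touch}(ii). In both cases $u\le u_\lb$.

\smallskip
(2) Since $\cM$ is compact, subtracting large constants from an element of $\cS$ shows that $\Theta=-\infty$. Apply Proposition \ref{prop:dual} to a solution $w$ of \eqref{HJ0}, with $E=\T^n$ and $g=-a$. The resulting $\gamma,N,\phi$ do not depend on $\delta$. We may therefore assume that $\tau=2\delta$ is allowed there and that $\om(3\delta)\le\gamma/10$. Put $\Psi:=w^{2\delta}-2\delta/\lb$, so that $\lb\Psi=-2\delta+O(\lb)$. For small $\lb$, \eqref{key} gives
\[
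F[\Psi,\lb\Psi]+\lb V\le-2\gamma\delta+3\delta\om(3\delta)+O(\lb)\le-\gamma\delta .
\]
For $t\in(0,1]$ let $\Psi_t:=(1-t)u_\lb+t\Psi$. Since $\lb|u_\lb-\Psi|\le4\delta$, two applications of \eqref{exp} give
\[
(1-t)L(z,\lb u_\lb)+tL(z,\lb\Psi)-L(z,\lb\Psi_t)\le8t\delta\om(3\delta)\quad\text{on }Z_{R(\Lambda)}.
\]
Both $u_\lb$ and $\Psi$ are $(\Lambda+1)$-Lipschitz. We apply Lemma \ref{lem:smooth} to each, take the convex combination, and use \eqref{R} and stability. This yields
\[
F[\Psi_t,\lb\Psi_t]+\lb V\le-t\gamma\delta+8t\delta\om(3\delta)\le-t\gamma\delta/5 .
\]
So each $\Psi_t$ is a strict subsolution.

Let $u$ be an admissible solution. Then $\Psi_1<-\delta/\lb\le u$, and no $\Psi_t$ can touch $u$ from below. By continuity in $t$, we have $\Psi_t<u$ for all $t\in(0,1]$. Hence $u_\lb\le u$, and so $u=u_\lb$. If $H$ is nondecreasing in $u$, Lemma \ref{lem:touch}(i) gives $\Psi_t<u$ for every solution $u$, admissible or not. Together with (1), this again gives $u=u_\lb$.

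\smallskip
(3) Let $\bar w$ solve $F[\bar w,-\delta/2]=\bar c$. Applying \eqref{int} to $\mu_-$, and using \eqref{exp} and \eqref{delta}, we find $\bar c\ge\frac\delta4|\int a\,d\mu_-|>0$. So for small $\lb$ the function $\bar\psi:=\bar w-\delta/(2\lb)$ is an admissible strict supersolution. Let $\psi_\lb$ be given by Lemma \ref{lem:low}(i) for $w_*$. For small $\lb$, the sets
\[
\cX_1:=\{w\in\cX:w\le\bar\psi\},\qquad\cX_2:=\{w\in\cX:w\ge\psi_\lb\}
\]
are nonempty, closed, convex, disjoint and $T$-invariant. By Lemma \ref{lem:touch}(i), a fixed point in $\cX_i$ cannot touch the corresponding barrier. It is therefore interior to $\cX_i$ relative to $\cX$.

Amann's three fixed point lemma \cite[Lemma 14.1]{Am} states that a continuous self-map of a compact convex set with two such subsets has a fixed point outside both. Call it $\tilde u_\lb$. As $\tilde u_\lb\notin\cX_1$, we have $\lb\max\tilde u_\lb\ge-\delta$ for small $\lb$. Lemma \ref{lem:up} gives $|\tilde u_\lb|\le C_2$, so $\tilde u_\lb$ solves \eqref{HJ}. As $\tilde u_\lb\notin\cX_2$, we have $\tilde u_\lb<w_*+O(\lb)$ at some point. Finally $w_*+\eps\in\cK$ for some $\eps>0$, so $w_*\le u_0-\eps$. This proves (3).

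\smallskip
(4) A bounded sequence of subsolutions would bound $u_\lb$ from below along that sequence. By Lemma \ref{lem:up} we would have $\cK\ne\emptyset$, and hence $\Theta\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Lemmas \ref{lem:T} and \ref{lem:up}, the functions $u_\lb$ are uniformly bounded and admissible for small $\lb$. Let $u_*\in\cK$ be a cluster point.

(a) Fix a small parameter $\nu>0$ and put $\eta:=\|u_\nu-u_*\|_\infty$. For $\lb<\nu$ set $t:=\lb/\nu$ and
\[
\psi:=(1-t)u_*+tu_\nu-\eta .
\]
Then $u_*-2\eta\le\psi\le u_\nu$. Lemma \ref{lem:touch}(ii) gives $F[\psi,\lb u_\nu]\le-\lb V$. By monotonicity $\psi$ is a subsolution of \eqref{HJ}, so $u_\lb\ge u_*-2\eta$ for all small $\lb$. We can choose $\nu$ so that $\eta$ is arbitrarily small. Hence every cluster point lies above $u_*$. As $u_*$ was arbitrary, there is only one cluster point.

(b) Let $w\in\cK$. Choose $\eps>0$ outside the set in (b) associated with $w$ and $u_*$. Let $\mu$ be an extreme point of $\cM$ lying over $E:=\{w-\eps\ge u_*\}$. By Lemma \ref{lem:ext}, $w-u_*$ equals a constant $m\ge\eps$ almost everywhere. The affine function
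\[
f(t):=\int\big(a(u_*+t)+V\big)\,d\mu
\]
satisfies $f(0)\le0$ and $f(m)\le0$, and its slope $\int a\,d\mu$ is nonzero. If the slope is positive, then $f(m-\eps)<f(m)\le0$. If it is negative, then $m>\eps$ by the choice of $\eps$, so $f(m-\eps)<f(0)\le0$. In both cases $\int(a(w-\eps)+V)\,d\mu<0$.

The measures lying over $E$ form a compact face of $\cM$. If this face is nonempty, a continuous linear functional attains its maximum there at an extreme point of $\cM$. So the strict inequality holds on the whole face, and Lemma \ref{lem:low}(ii) gives $w-\eps\le u_*$. Since $\eps$ can be taken arbitrarily small, $u_*$ is the largest element of $\cK$.
\end{proof}

\begin{rmk}\label{rmk:main}\rm
(1) Theorem \ref{thm:2}(a) applies to $H=H_0(x,p,\beta)+a(x)u$ with $V=0$ and any $a\ge0$ satisfying \eqref{P}; in the second order case $a$ is to be Lipschitz. Indeed, any nonpositive element of $\cS$ is then a subsolution. The coefficient $a$ may vanish on the supports of other Mather measures, which \cite{Za,CFZZ} exclude.

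(2) On the torus, Theorem \ref{thm:2}(b) covers the convergence theorem of \cite{NYZ}, where the largest solutions are bounded. Their sign conditions give $\int a\,d\mu\neq0$ for extreme $\mu$. Their hypothesis on the Mather quotient makes the range of $w_1-w_2$ on the Aubry set Lebesgue negligible. The idea of using this range comes from that paper. Theorem \ref{thm:3}(3) shows that some such hypothesis is needed when $\Theta=0$, but that example is nonlinear in $u$. We have not decided whether it is needed when $\Theta=0$ in the exact linear setting of \cite{NYZ}.
\end{rmk}

\section{Examples of non-convergence}\label{s4}

This section proves Theorem \ref{thm:3}. We omit $\beta$ and use the two sequences
\[
\lb_k:=e^{-2k\pi},\qquad\lb_k':=e^{-(2k+1)\pi}.
\]
On $\T^2$ we write $x=(s,y)$ with $y\in[-\pi,\pi]$, and $\langle\cdot\rangle$ denotes the average in $s$. For $y\ne0$ let
\[
b(y):=\exp\big(-1/\sin^2(y/2)\big),\qquad h(y):=1-\cos\log b(y).
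\]
The functions $b$ and $bh$ extend to smooth functions on $\T$ which vanish to infinite order at $0$. Choose $y_k\to0$ with $b(y_k)=\lb_k$; then $h(y_k)=0$. On the other hand,
\begin{equation}\label{ht}
h=1+\cos\log t\qquad\text{when }\lb=\lb_k'\text{ and }t=b(y)/\lb .
\end{equation}

Fix $\xi\in C^\infty(\R,[-4,4])$ with $\xi(q)=q$ for $|q|\le3$ and $\xi'(q)=0$ for $|q|\ge4$. Fix a smooth even convex function $\chi$ of quadratic growth which vanishes on $[-2,2]$, with $\chi''$ bounded and $\chi''\ge2|\xi''|$. Then $\chi+\theta\xi$ is convex whenever $|\theta|\le2$.

\subsection{A Hamiltonian that is not strictly convex}

Take $V=0$ and
\[
H=p_1+\sin s-bp_2-bh+\chi(p_1)+\chi(p_2)+9u+2\xi(p_2)\cos s\sin u .
\]
This Hamiltonian is convex in $p$, and $1\le\partial_uH\le17$. The function $\cos s$ satisfies $H(x,D\cos s,0)\le0$. On the circle $y=0$ we have $H(x,p,0)\ge p_1+\sin s$, which rules out smooth strict subsolutions. Hence $c=0$. By comparison with translates of a critical solution and Perron's method, the solutions $u_\lb$ exist, are unique, and are uniformly bounded. By coercivity they are equi-Lipschitz.

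\smallskip
\emph{Step 1: $\lb=\lb_k'$.} Put $t=b/\lb$ and $\vartheta(t)=(t-1)/(1+t^2)$. There is $\gamma>0$ with
\[
\frac{(t-1)^2}{1+t^2}+\frac t2(1+\cos\log t)\ge\gamma\qquad\forall t\ge0 .
\]
Let $\eps=\gamma/12$. Fix a smooth function $\zeta$ of integral $1$, supported in $\{bh>0\}$. Define
\[
m_\lb:=\int_\T\vartheta(b/\lb)\,dy,\qquad P:=\vartheta(b/\lb)-m_\lb\zeta,\qquad U(y):=\eps+\int_0^yP .
\]
Then $U$ is periodic. By dominated convergence, $m_\lb\to0$ and $U\to\eps$ uniformly. Moreover $|P|\le1+o(1)$, and
\[
(1+t)\lb|P'|\le\frac{C|b'|}{1+t}+C|m_\lb|\to0\quad\text{uniformly},
\]
because $b'(0)=0$ and $t\to\infty$ uniformly away from $y=0$. Set
\[
\psi:=\cos s+U(y)-\lb\big(9\sin s+\tfrac12P(y)\sin2s\big).
\]
For large $k$ we have $D\psi\in[-2,2]^2$. Using $2\cos^2s-\cos2s=1$, we obtain
\[
\lb^{-1}H(x,D\psi,\lb\psi)=(1-t)P-th+(9+2P\cos s)U+o(1).
\]
For large $k$ we also have $|(1-t)m_\lb\zeta|\le th/2$. By \eqref{ht}, the right side above is then at most $-\gamma+11\eps+o(1)<0$. Hence $u_{\lb_k'}\ge\psi=\cos s+\eps+o(1)$.

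\smallskip
\emph{Step 2: $\lb=\lb_k$.} Suppose that the whole family converges. By Step 1, $u_\lb\ge\cos s+\eps/2$ for small $\lb$. As $\partial_uH\ge1$, this gives $H(x,Du_\lb,\lb\cos s)\le-\lb\eps/2$. Mollification gives smooth functions $\phi$, with gradients bounded independently of $\lb$, such that $H(x,D\phi,\lb\cos s)\le-\lb\eps/4$. Bounding $H$ below by its tangent plane at $p=0$, we get
\[
\phi_s+\big(2\cos s\sin(\lb\cos s)-b\big)\phi_y+\sin s-bh+9\lb\cos s\le-\lb\eps/4 .
\]
Consider the closed curve $\Gamma(s)=(s,y_k+\frac\lb2\sin2s)$. On it $b=\lb+o(\lb)$ and $bh=o(\lb)$, since the derivatives of $b$ and $bh$ vanish at $0$. So the coefficient of $\phi_y$ is $\lb\cos2s+o(\lb)$, and
\[
\frac{d}{ds}\phi(\Gamma(s))+\sin s+9\lb\cos s\le-\lb\eps/4+o(\lb).
\]
The left side has average zero, a contradiction for large $k$. This proves Theorem \ref{thm:3}(1).

\subsection{A linear discount at the threshold}

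Let $w_0=-4\sin2s$. Let $\zeta\in C^\infty(\T,[0,1])$ equal $1$ for $|y|\le2$ and vanish only at $y=\pi$. For a small $\theta>0$, fixed below, take $V=0$ and
\[
H=q_1+\theta|q|^2-\zeta b^2(1+h)+(\cos s+b)u,\qquad q:=p-Dw_0 .
\]
Here $L(z,0)=|v-(1,0)|^2/(4\theta)+v\cdot Dw_0+\zeta b^2(1+h)$. So $c=0$, and the extreme Mather measures are the uniform measures on the circles $y=0$ and $y=\pi$, with velocity $(1,0)$. The second has $\int a\,d\mu=b(\pi)>0$, so \eqref{P} holds.

For a smooth function $m(y)$, choose smooth periodic $\phi_1,\phi_2,\phi_3$ with
\[
\partial_s\phi_1=-(w_0+m)\cos s,\qquad\partial_s\phi_2=-1-\phi_1\cos s,\qquad\partial_s\phi_3=-w_0 .
\]
The second equation is solvable because $\langle\phi_1\cos s\rangle=\langle w_0\sin s\cos s\rangle=-1$. For $\psi:=w_0+m+\lb\phi_1+\lb^2\phi_2+\lb b\phi_3$, substitution gives
\begin{equation}\label{ex2}
H(x,D\psi,\lb\psi)\le2\theta|m'|^2-\zeta b^2(1+h)+\lb b(m+C\lb)-\lb^2(1-C\theta-C\lb),
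\end{equation}
where $C$ depends on $m$ but not on $\theta$ or $\lb$.

With $m\equiv-1$ and $\theta$ small, $\psi$ is a bounded strict subsolution for all small $\lb$. So $u_\lb$ exists and is bounded. It is the largest solution, by the convexity argument in the proof of Theorem \ref{thm:1}(1).

Define $\eps$ by $2+2\eps=\min_{t>0}\{t(2+\cos\log t)+1/t\}$. Then $\eps>0$. Choose $m$ equal to $2+\eps$ for $|y|\le1$ and to $-1$ for $|y|\ge2$, and let $\lb=\lb_k'$. By \eqref{ht},
\[
b^2(1+h)+\lb^2\ge(2+2\eps)\lb b .
\]
If $\theta$ is small and $k$ is large, this makes the right side of \eqref{ex2} nonpositive for $|y|\le1$. It is also nonpositive for $1\le|y|\le2$, where $\zeta b^2\ge b(1)^2$, and for $|y|\ge2$, where $m=-1$. Hence
\[
\langle u_{\lb_k'}(\cdot,0)\rangle\ge2+\eps-o(1).
\]

On the other hand, $\partial_s(u_\lb-w_0)+\lb(\cos s+b)u_\lb\le\zeta b^2(1+h)$ almost everywhere. Multiply by $e^{\lb\sin s}$ and average in $s$. For almost every $y$, and then for every $y$ by continuity,
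\[
\lb\langle e^{\lb\sin s}w_0\cos s\rangle+\lb b\langle e^{\lb\sin s}u_\lb\rangle\le\zeta b^2(1+h)\langle e^{\lb\sin s}\rangle .
\]
The first term is $-\lb^2+O(\lb^3)$. Taking $\lb=\lb_k$ and $y=y_k$ gives $\langle u_{\lb_k}(\cdot,y_k)\rangle\le2+o(1)$. Since $y_k\to0$ and the solutions are equi-Lipschitz, they do not converge. This proves Theorem \ref{thm:3}(2). By Theorem \ref{thm:1}, necessarily $\Theta=0$ here.

\subsection{A continuum of Mather measures}

On $\T$, let $d\ge0$ be smooth and vanish exactly on $\{0\}\cup[1,2]$. Let $a$ be smooth, with $a(0)>0$ and $a<0$ on $[1,3]$. Choose $f\in C^\infty(\R,[0,1])$ with $f(0)=f'(0)=0$, $f(\lb_k)>0$, and $f=0$ on each interval $[\lb_k',2\lb_k']$. Take
\[
H=d(x)p+\chi(p)+a(x)u+f(u)\sin^2(x/2)\,\xi(p),\qquad V=-a .
\]
Then (H1)--(H4) hold and $c=0$. The Mather measures are the holonomic measures carried by $\{v=d(x)\}$. Their extreme points are the Dirac masses at $(x,0)$ with $d(x)=0$. So \eqref{P} holds, and $\int a\,d\mu\ne0$ at every extreme point. The constant $1$ solves \eqref{HJ}, so $u_\lb$ exists for small $\lb$, is bounded, and satisfies $u_\lb\ge1$.

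Choose a nonzero $U\in C^1(\T,[0,1])$ supported in $[1,3]$, with $|U'|\le2$, and with $U'\le0$ on $[2,3]$. For $\lb=\lb_k'$ we have
\[
H(x,U',\lb(1+U))+\lb V=d\,U'+\lb aU\le0 .
\]
Hence $u_{\lb_k'}\ge1+U$.

For $\lb=\lb_k$, put $W=u_\lb-1\ge0$. Applying \eqref{int} to the Dirac mass at $(0,0)$ gives $a(0)W(0)\le0$, so $W(0)=0$. Bounding $H$ below by its tangent at $p=0$ gives
\[
\big(d+f(\lb u_\lb)\sin^2(x/2)\big)W'+\lb aW\le0\quad\text{a.e.}
\]
Immediately to the right of $0$ we have $a>0$ and $d>0$, so $W'\le0$ and $W=0$ there. Near any zero of $W$ in $(0,2\pi)$ the coefficient of $W'$ is positive, because $f(\lb_k)>0$. By Gronwall's inequality, $W$ also vanishes immediately to the right of such a zero. Thus $u_{\lb_k}\equiv1$. This completes the proof of Theorem \ref{thm:3}.

\appendix

\section{Doubling of variables and smoothing}\label{app}

We regard all functions as periodic on $\R^n$, and use the Frobenius norm for $\sigma$.

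\begin{proof}[Proof of Proposition \ref{prop:lip}]
If $\sigma\equiv0$, coercivity makes a bounded subsolution Lipschitz, with a constant depending only on a bound for $f-\kappa u$. Both claims are then classical. Suppose that $\sigma\not\equiv0$. We use the weighted form of the doubling argument from \cite{AT}, as in \cite{Zh,CZ}.

Let $u_1$ be a bounded upper semicontinuous subsolution and $u_2$ a bounded lower semicontinuous supersolution. Suppose that $u_1(x)-u_2(y)-\Phi(x-y)$ has a maximum at $(x,y)$, where $\Phi$ is smooth near $x-y$ and $0\le D^2\Phi(x-y)\le\Gamma I$. Put $d=|x-y|$ and $p=D\Phi(x-y)$. The theorem of sums \cite[Theorem 3.2]{CIL} gives symmetric matrices $X,Y$ with $X\xi\cdot\xi-Y\eta\cdot\eta\le2\Gamma|\xi-\eta|^2$ for all $\xi,\eta$. For some $\beta$, which we omit from the notation,
\begin{align*}
H(x,p,r(x))-\tr(A(x)X)&\le f(x)-\kappa u_1(x),\\
H(y,p,r(y))-\tr(A(y)Y)&\ge f(y)-\kappa u_2(y).
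\end{align*}
Let $s=\sqrt{1+(K+1)d}$ and $h=H(x,p,0)$. Note that $h$ is bounded below. Applying the matrix inequality to the columns of $s\sigma(x)$ and $\sigma(y)$ gives
\[
s^2\tr(A(x)X)-\tr(A(y)Y)\le2\Gamma|s\sigma(x)-\sigma(y)|^2\le C\Gamma d^2 .
\]
By (H2) and (H4),
\[
s^2H(x,p,r(x))-H(y,p,r(y))\ge d(h-C)-\rho|r(x)-r(y)| .
\]
Multiply the subsolution inequality by $s^2$ and subtract the supersolution inequality. We obtain
\begin{equation}\label{two}
\begin{aligned}
\kappa\big(u_1(x)-u_2(y)\big)+dh\le{}&Cd\big(1+|f(x)-\kappa u_1(x)|\big)+C\Gamma d^2\\
&+|f(x)-f(y)|+\rho|r(x)-r(y)|,
\end{aligned}
\end{equation}
where $C$ depends only on $H$ and $\sigma$.

For (i), take $\Phi=|\cdot|^2/(2\eps)$ and $\Gamma=1/\eps$. As $\eps\to0$ we have $d^2/\eps\to0$ by \cite[Lemma 3.1]{CIL}, so \eqref{two} gives $u_1\le u_2$. Large negative and positive constants are a subsolution and a supersolution. Perron's method \cite[Theorem 4.1]{CIL} now gives existence.

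For (ii), take $u_1=u_2=u$ and $\Phi=\Lambda|\cdot|$, and suppose that the maximum is positive. Then $d>0$, $u(x)>u(y)$ and $|p|=\Lambda$, and we may take $\Gamma=\Lambda/d$. Dividing \eqref{two} by $d$ gives $h\le C(1+C_0)+(C+C_0)\Lambda$. By superlinearity this is impossible for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
We combine sup-convolution \cite{JLS} with Krylov's device of shaking the coefficients \cite{Kr}. Related approximation results are in \cite{GMT,CZ}. Let $\ell=\Lip w$ and
\[
\hat w(x):=\max_y\Big\{w(y)-\frac{|x-y|^2}{2\eps}\Big\}.
\]
This function is $\ell$-Lipschitz and semiconvex, and it tends uniformly to $w$ as $\eps\to0$. At almost every $x$ it has a second order expansion, with gradient $p$ and Hessian $X\ge-I/\eps$. At such a point the maximum is attained at $y=x+\eps p$.

Fix $\theta>0$ and define a symmetric matrix $Y$ by
\[
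Y\eta\cdot\eta=\min_\xi\big\{(X+\theta I)\xi\cdot\xi+|\xi-\eta|^2/\eps\big\}.
\]
The minimizing $\xi$ depends linearly on $\eta$. Insert it in the inequality
\[
w(y+\eta)\le\hat w(x+\xi)+\frac{|y+\eta-x-\xi|^2}{2\eps}.
\]
This gives $w(y+\eta)\le w(y)+p\cdot\eta+\frac12Y\eta\cdot\eta+o(|\eta|^2)$. Hence, for every $\beta$,
\[
H(y,p,r(y),\beta)-\tr(A(y,\beta)Y)\le f(y).
\]
Now let $|x'-x|\le\eps$, so that $|x'-y|\le(\ell+1)\eps$. Apply the definition of $Y$ to the columns of $\sigma(y,\beta)$ and $\sigma(x',\beta)$. It gives
\[
\tr(A(y,\beta)Y)\le\tr\big(A(x',\beta)(X+\theta I)\big)+C\eps .
\]
Let $\theta\to0$, and use the uniform continuity of $r$, of $f$, and of $H$ on compact sets. For all $x'$, all $\beta$, and almost every $x$ with $|x-x'|\le\eps$, we find
\[
H(x',D\hat w(x),r(x'),\beta)-\tr\big(A(x',\beta)D^2\hat w(x)\big)\le f(x')+o(1),
\]
where $o(1)\to0$ uniformly as $\eps\to0$.

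Integrate this in $x$ against a nonnegative mollifier of radius $\eps$ centred at $x'$. The distributional Hessian of a semiconvex function dominates its pointwise Hessian, and $H$ is convex in $p$. So the mollification of $\hat w$ satisfies the same inequality at $x'$. Taking the maximum over $\beta$ finishes the proof.
\end{proof}

\end{document}
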